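\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{rema}{Remark}
\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{\textbf{Global solutions of scale-invariant higher-order nonlinear dispersive equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the equation
$$\partial_tu+\partial_x^{2j+1}u=\partial_xF(u,\partial_xu,\ldots,\partial_x^{2j-1}u),\qquad j\ge1,$$
where $F$ is any real polynomial for which $u\mapsto\lambda u(\lambda^{2j+1}t,\lambda x)$ is a symmetry and whose terms are at least quadratic. Quadratic nonlinearities with $2j$ derivatives are included. We prove that real Schwartz data which are small in $H^{2j}(\R)\cap L^2(\R;x^2dx)$ generate global solutions. These solutions decay at the linear rate, scatter after a logarithmic phase correction, and approach a self-similar solution determined by $\int u\,dx$. For purely quadratic equations, the conservation form is also necessary for this behavior. Finally, each of our equations is a limit of scale-invariant equations all of whose nonzero solutions blow up.
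\end{abstract}

\section{Introduction}

This paper is concerned with the large time behavior of real-valued solutions of the initial value problem (IVP)
\begin{equation}\label{gen}
\partial_tu+\partial_x^{2j+1}u=P(u,\partial_xu,\ldots,\partial_x^{2j}u),\qquad u(1)=\phi,\qquad x\in\R,
\end{equation}
where $j\ge1$ and $P$ is a real polynomial whose terms are at least quadratic. The data are prescribed at $t=1$ only to simplify the scaling formulas.

Kenig, Ponce and Vega \cite{KPV3,KPV4} solved (\ref{gen}) locally in time in weighted Sobolev spaces. For quadratic $P$ with at most $2j$ derivatives in total, Pilod \cite{Pil} lowered the regularity to $2j+1/4$ derivatives for small data. He also showed that a term $u\partial_x^ku$ with $k>j$ prevents the flow from being $C^2$ in any $H^s(\R)$. Further local results for $j=1$ are in \cite{HG1,HKO}. The existence time in \cite{Pil} tends to infinity with the inverse of the size of the data. This raises the question of whether small solutions are global, and of how they behave.

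Set $n=2j+1$ and give $\partial_x^ku$ the \emph{weight} $k+1$. A free solution with nonzero mean has size $t^{-1/n}$ at the scale $|x|\sim t^{1/n}$. A monomial of weight less than $n+1$ eventually dominates the linear terms there, and linear decay cannot be expected in general. The critical weight is $n+1$, for which (\ref{gen}) is invariant under $u\mapsto\lambda u(\lambda^nt,\lambda x)$. We treat all the critical equations in conservation form,
\begin{equation}\label{eq}
\partial_tu+\partial_x^{n}u=\partial_xF(u),\qquad F\ \text{a nonlinear differential polynomial of weight } n.
\end{equation}
Up to signs, this class contains the modified KdV hierarchy, the odd members of the Burgers hierarchy and the Fordy--Gibbons equation. It also contains the top-order case of Pilod's equation,
\begin{equation}\label{quad}
\partial_tu+\partial_x^{n}u=\sum_{j_1+j_2=2j}a_{j_1,j_2}\,\partial_x^{j_1}u\,\partial_x^{j_2}u,
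\end{equation}
whenever the null condition
\begin{equation}\label{null}
\sum_{j_1+j_2=2j}(-1)^{j_1}a_{j_1,j_2}=0
\end{equation}
holds. One example is $\partial_tu+\partial_x^{2j+1}u=\partial_x^{2j}(u^2)$, which is among the models used for the ill-posedness results of \cite{Pil}.

For the modified KdV equation, the asymptotics were found by Deift and Zhou \cite{DZ} by inverse scattering. For small data they were obtained without integrability by Hayashi and Naumkin \cite{HN}, Germain, Pusateri and Rousset \cite{GPR} and Harrop-Griffiths \cite{HG2}. Okamoto \cite{Ok1} treated a family of fifth-order equations with cubic and quintic terms, and the integrable fifth-order equation is studied in \cite{LCG}. Critical pure powers were considered by Okamoto \cite{Ok2} and Wang \cite{Wa}. None of these equations has a quadratic term. For the quadratic Benjamin-Ono and KdV equations, linear decay is known on long but finite time intervals \cite{IT2,IKT}.

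We prove small data global existence, with a description of the asymptotics on the whole line, for every equation (\ref{eq}). To our knowledge, global existence with linear decay was not known for any non-integrable equation of this class with a quadratic term. There are three difficulties. A wave of frequency one has size $t^{-1/2}$, so that quadratic terms are far from being integrable in time. The term $u\partial_x^{2j}u$ loses all the derivatives that the smoothing effect can recover. And no coercive conserved quantity is available in general.

The main step is an $L^2$ estimate for the linearized equation (Proposition \ref{plin}), which assumes only that the background solution obeys the pointwise bounds of a small free wave. We remove the term of highest order by a gauge transformation, as in \cite{HO,KPV4}, and the other quadratic terms by a normal form in the sense of Shatah \cite{Sh}. These two devices were combined for the Benjamin-Ono equation in \cite{IT2}. What remains is controlled by a smoothing estimate whose weight matches exactly the envelope of the background. Following \cite{HN}, we apply the result to the scaling derivative of the primitive of $u$. The argument is closed by the wave packet method of Ifrim and Tataru \cite{IT1}, which was adapted to the modified KdV equation in \cite{HG2}.

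We then show that the conservation form cannot be discarded. If (\ref{null}) fails, no nonzero solution of (\ref{quad}) behaves in this way. Moreover, arbitrarily small critical perturbations of (\ref{eq}) make all nonzero solutions blow up. For this we use the test function method of Mitidieri and Pohozaev \cite{MP}.

Section 2 contains the notation and the statements. Section 3 is devoted to linear estimates. We prove the global results in Section 4 and the negative ones in Section 5.

\section{Statements of the results}

\noindent\textbf{1. Notation.} We write $\partial=\partial_x$, $D=-i\partial$, $\|\cdot\|_p=\|\cdot\|_{L^p(\R)}$ and $\hat v(\xi)=\int e^{-ix\xi}v\,dx$. Constants may depend on the equation. The free group $U(t)=e^{-t\partial^n}$ has symbol $e^{it\omega(\xi)}$, where $\omega(\xi)=(-1)^{j+1}\xi^n$. The operator $L_t=x-nt\partial^{2j}$ satisfies $L_tU(t)=U(t)x$.

A differential polynomial of weight $N$ is a real linear combination of monomials $\partial^{k_1}u\cdots\partial^{k_d}u$ with $\sum(k_i+1)=N$. It is \emph{nonlinear} if $d\ge2$ in each monomial. We write $F=F_2+F_{\ge3}=F_2+F_3+\cdots$, where $F_d$ is a symmetric $d$-linear form. Its symbol $q_d$ is defined by
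$$F_d(e^{p_1x},\ldots,e^{p_dx})=q_d(p_1,\ldots,p_d)e^{(p_1+\cdots+p_d)x},$$
and is a symmetric homogeneous polynomial of degree $n-d$. Since $n-2$ and $n$ are odd,
\begin{equation}\label{gh}
q_2=(p_1+p_2)\,g,\qquad (p_1+p_2)^n-p_1^n-p_2^n=p_1p_2(p_1+p_2)\,h,
\end{equation}
where $g$ and $h$ are symmetric homogeneous polynomials of degree $2j-2$. The polynomial $h$ is positive on $\R^2\setminus\{0\}$. Indeed, this is clear when $p_1p_2\ge0$, and $h$ is invariant under permutations of $p_1,\ p_2,\ -p_1-p_2$. Note that $h(0,1)=n$.

If $u$ solves (\ref{eq}), then $\int u\,dx$ is constant and $w=\partial^{-1}u:=\int_{-\infty}^xu$ solves $\partial_tw+\partial^nw=F(u)$. For $\tau>0$,
$$u^\tau(t,x)=\tau^{1/n}u(\tau t,\tau^{1/n}x)$$
is again a solution, with primitive $w^\tau(t,x)=w(\tau t,\tau^{1/n}x)$.

\head{2. Littlewood-Paley and bilinear multipliers.} Fix an even function $\chi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. The letters $\lambda,\mu,\nu,\Lambda$ denote elements of $\{1,2,4,\ldots\}$. Let $\Delta_1=\chi(D)$ and $\Delta_\lambda=\chi(D/\lambda)-\chi(2D/\lambda)$ for $\lambda\ge2$. We write $\Delta_{\sim\Lambda}$ and $\Delta_{\lesssim\Lambda}$ for the sums over $\lambda\sim\Lambda$ and $\lambda\lesssim\Lambda$.

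Let $K_\lambda(y)=\lambda\langle\lambda y\rangle^{-M}$, with $M$ large. All the weight functions used below satisfy $\varrho(x+y)\lesssim\langle y\rangle^C\varrho(x)$ uniformly in their parameters. Hence convolution with $K_\lambda$ is uniformly bounded, and Bernstein's inequality holds, in the corresponding weighted $L^2$ and $L^\infty$ spaces.

A bilinear Fourier multiplier $T$ has \emph{order} $k$ if its symbol $m$ is smooth and $|\partial^\alpha m|\lesssim_\alpha\langle(\xi_1,\xi_2)\rangle^{k-|\alpha|}$. By the Coifman--Meyer theorem (see \cite[Chapter 2]{MS}), operators of order $0$ map $L^\infty\times L^2$ and $L^2\times L^\infty$ into $L^2$, and $L^2\times L^2$ into $L^1$. We split $T=\sum T_\Lambda$ smoothly according to $\langle(\xi_1,\xi_2)\rangle\sim\Lambda$. Then $T_\Lambda(v_1,v_2)$ has frequencies $\lesssim\Lambda$, and the kernel of $T_\Lambda$ is $O(\Lambda^kK_\Lambda(y_1)K_\Lambda(y_2))$. As one of the two inputs has frequency $\sim\Lambda$,
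\begin{equation}\label{ker}
|T_\Lambda(v_1,v_2)|\lesssim\Lambda^k\sum_{\{a,b\}=\{1,2\}}\big(K_\Lambda*|\Delta_{\sim\Lambda}v_a|\big)\big(K_\Lambda*|\Delta_{\lesssim\Lambda}v_b|\big).
\end{equation}

\head{3. Function spaces.} The data are measured in the space $\Sigma$ with norm $\|\phi\|_\Sigma=\|\phi\|_{H^{2j}}+\|x\phi\|_2$. Let
$$\rho(x)=\langle x\rangle^{\frac1{2j}},\qquad e_\lambda(x)=\lambda^{1-\frac n2}\min\big\{(\rho/\lambda)^j,(\lambda/\rho)^{2j}\big\}.$$
At time $1$, a localized free wave has frequency about $\rho(x)$ near $x$, and $e_\lambda$ is an envelope for its part of frequency $\lambda$. We define
$$\|v\|_E=\|\partial^{-1}v\|_\infty+\sup_\lambda\|\Delta_\lambda v/e_\lambda\|_\infty,\qquad \|v\|_X=\|\hat v\|_\infty+\|L_1v\|_2 .$$
Dilations by factors in $[1/2,2]$ are uniformly bounded on $E$. With $\beta=\lambda/\rho$,
\begin{equation}\label{env}
\lambda^ke_\lambda=\rho^{k+1-\frac n2}\min\big\{\beta^{k+j+\frac12},\beta^{k-2j+\frac12}\big\}.
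\end{equation}
For $-1\le k\le2j-1$, the sum over $\lambda$ is therefore $O(\rho^{k+1-n/2})$. Hence $\|u\|_E\le\eta$ implies
\begin{equation}\label{pt}
|\partial^ku|\lesssim\eta\rho^{k+1-\frac n2}\quad(0\le k\le 2j-1),\qquad\sum_{\lambda\ge2}|\Delta_\lambda\partial^{-1}u|\lesssim\eta\rho^{-\frac n2}.
\end{equation}
Thus a monomial of degree $d$ and weight $N$, with derivatives of order at most $2j-1$, is
\begin{equation}\label{mon}
O\big(\eta^d\rho^{N-dn/2}\big).
\end{equation}
Observe that $\rho^{-n/2}\in L^2(\R)$.

Finally, let $s=j-\frac12$ and $\theta_\mu=(1+\mu/\rho)^s$. We set
\begin{gather*}
\|v\|_\cH^2=\sum_\mu\|\theta_\mu\Delta_\mu v\|_2^2,\qquad\|v\|_{\cH'}^2=\sum_\mu\|\theta_\mu^{-1}\Delta_\mu v\|_2^2,\\
\|v\|_{\cH^+}^2=\|v\|_2^2+\sup_{1/2\le\alpha\le s}\ \sum_\mu\|\rho^{n/2}(\mu/\rho)^\alpha\Delta_\mu v\|_2^2 .
\end{gather*}
Then $\|v\|_2\lesssim\|v\|_\cH\lesssim\|v\|_{\cH^+}$. Testing $v$ against $\sum\Delta_\mu(\theta_\mu^{-2}\Delta_\mu v)$ shows that the norm of $\cH'$ is equivalent to the dual norm of $\cH$.

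\head{4. Statements of the results.} For $\phi\in\cS(\R)$, the IVP (\ref{gen}) has a unique maximal solution $u\in C((T_*,T^*);\cS)$; see Lemma \ref{lloc}. In the statements below, $y=x/t^{1/n}$.

\begin{theo}\label{t1}
Let $j\ge1$ and let $F$ be any nonlinear differential polynomial of weight $n=2j+1$. There are $\epsilon_0>0$ and $C$ such that, if $\phi\in\cS$ is real and $\epsilon=\|\phi\|_\Sigma\le\epsilon_0$, then the solution of (\ref{eq}) with $u(1)=\phi$ exists for all $t\ge1$ and satisfies
\begin{gather}
|\partial^ku(t,x)|\le C\epsilon\,t^{-\frac{k+1}n}\rho(y)^{k+1-\frac n2}\quad(0\le k\le2j-1),\qquad|\partial^{-1}u|\le C\epsilon,\label{decay}\\
\|u(t)\|_{H^{2j}}+t^{-1}\|xu(t)\|_2\le C\epsilon\,t^{C\epsilon}.\label{growth}
\end{gather}
\end{theo}

The bounds (\ref{decay}) are those of a free solution. The symmetry $u(t,x)\mapsto-u(2-t,-x)$ gives the corresponding result backward in time. To describe the asymptotics, let
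\begin{equation}\label{kappa}
\kappa=\frac{(-1)^{j-1}}{4\pi jn}\Big(3q_3(1,1,-1)+\frac{2\,q_2(1,1)\,q_2(2,-1)}{4^j-1}\Big).
\end{equation}

\begin{theo}\label{t2}
Let $u$ be as in Theorem \ref{t1}. There is a function $W\in L^2\cap L^\infty(0,\infty)$, of norm $O(\epsilon)$ and nonzero if $\phi\ne0$, with the following properties. Put $W_t(\xi)=W(\xi)\exp\big(i\kappa|W(\xi)|^2\log(t\xi^n)\big)$.

(i) $\|\hat u(t)-e^{it\omega}W_t\|_{L^2(0,\infty)}\lesssim\epsilon\,t^{-1/(10n)}$.

(ii) If $(-1)^jy\ge n$ and $\xi=(|x|/nt)^{1/(2j)}$, then
$$u(t,x)=\frac{\mathrm{Re}\,\big(e^{i(-1)^j(2jt\xi^n-\pi/4)}\,W_t(\xi)\big)}{(\pi jn\,t\,\xi^{2j-1})^{1/2}}+O\big(\epsilon\,t^{-\frac1n}\rho(y)^{\frac45-\frac n2}\big).$$
For all other $x$, the same formula holds without the first term.

(iii) There is a smooth solution $V$ of $nV^{(2j)}=yV+nF(V)$, which depends only on $\int\phi\,dx$, such that
$$\sup_x\big|t^{1/n}u(t,x)-V(y)\big|\lesssim\epsilon\,t^{-1/(12n)}.$$
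\end{theo}

The space $\Sigma$ contains the data spaces of \cite{Pil}, and the smoothness of $\phi$ plays no quantitative role.

\begin{coro}\label{c1}
Let $\phi\in\Sigma$ be real, with $\|\phi\|_\Sigma<\epsilon_0$. Let $\phi_m\in\cS$ be real, with $\phi_m\to\phi$ in $\Sigma$ and $\int\phi_m=\int\phi$. The corresponding solutions converge in $C([1,T];H^r)$ for all $T>1$ and $r<2j$. The limit does not depend on the sequence, and it is a global distributional solution of (\ref{eq}) satisfying (\ref{decay}) and (\ref{growth}).
\end{coro}

The next two results concern equations which are not in conservation form.

\begin{theo}\label{t3}
If (\ref{null}) holds, then Theorems \ref{t1} and \ref{t2} apply to (\ref{quad}). If (\ref{null}) fails, let $u\in C([1,\infty);\cS)$ be a solution of (\ref{quad}) such that $|\hat u(t)|$ has a nonzero limit in $L^2$. Then $|\int u(t)\,dx|\ge ct$ for some $c>0$ and all large $t$. In particular, no solution satisfies both (\ref{decay}) and Theorem \ref{t2}(i) with $W\neq0$.
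\end{theo}

\begin{theo}\label{t4}
Let $P$ be a nonlinear differential polynomial of weight $n+1$ such that, for some $c>0$,
\begin{equation}\label{coer}
\int P(v)\,dx\ge c\int\big((\partial^jv)^2+v^{2j+2}\big)dx\qquad\text{for all real }v\in\cS .
\end{equation}
Let $\phi\in\cS$ be real and nonzero. If $\int\phi\ge0$, then $T^*<\infty$. If $\int\phi\le0$, then $T_*>-\infty$. Condition (\ref{coer}) is open in the coefficients of $P$, and it holds for $P=\partial F+\delta((\partial^ju)^2+u^{2j+2})$, for every $F$ as in (\ref{eq}) and every $\delta>0$.
\end{theo}

\begin{rema}
Theorem \ref{t1} is false without smallness. For $j=1$ and $F=-3u\partial u-u^3$, the function $u=\partial\psi/\psi$ solves (\ref{eq}) whenever $\psi$ is a positive solution of the Airy equation. One can take $\psi-1\in\cS$, with $\psi$ positive at $t=1$ and vanishing somewhere at a later time. In this linearizable case, (\ref{kappa}) gives $\kappa=0$. The restriction on the weight cannot be dropped either, since the KdV equation has solitons which are arbitrarily small in $\Sigma$. We do not decide whether small solutions of (\ref{quad}) are global when (\ref{null}) fails.
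\end{rema}

\section{Linear estimates}

\noindent\textbf{1. Pointwise estimates for the free evolution.} Given a real function $v\in X$, let $f=e^{-i\omega}\hat v$, so that $\|v\|_X\sim\|f\|_\infty+\|f'\|_2$. For $(-1)^jx\ge n$, define
\begin{equation}\label{A}
\xi_x=(|x|/n)^{\frac1{2j}},\qquad A(x)=\frac{e^{i(x\xi_x+\omega(\xi_x)-(-1)^j\pi/4)}}{(4\pi jn\,\xi_x^{2j-1})^{1/2}}\,f(\xi_x).
\end{equation}
For all other $x$, we set $A(x)=0$ and omit the terms containing it.

\begin{lemm}\label{lsp}
Let $\|v\|_X\le1$. Let $m$ be supported in $\mu/4\le|\xi|\le4\mu$ (in $|\xi|\le4$ if $\mu=1$), with $|m^{(k)}|\lesssim_k\mu^{-k}$. Then
\begin{equation}\label{sp}
m(D)v(x)=m(\xi_x)A(x)+m(-\xi_x)\overline{A(x)}+O\big(\min(\mu,\rho)^{-1/4}e_\mu(x)\big).
\end{equation}
Moreover, $\|v\|_E+\|\langle x\rangle\Delta_1v\|_2\lesssim1$.
\end{lemm}

\pf We have $2\pi\,m(D)v(x)=\int e^{i\Phi}mf\,d\xi$, where $\Phi=x\xi+\omega(\xi)$. The claim (\ref{sp}) is trivial when $\mu+\rho\lesssim1$. Otherwise, either $|\Phi'|\gtrsim|x|+\mu^{2j}$ on the support of $m$, or $(-1)^jx>0$ and $\xi_x\sim\mu\gg1$.

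In the first case the main terms vanish, and one integration by parts gives the bound
$$\frac{1+\|mf'\|_1}{|x|+\mu^{2j}}\lesssim\frac{\mu^{1/2}}{\rho^{2j}+\mu^{2j}}\lesssim\min(\mu,\rho)^{-j}e_\mu .$$

In the second case, it is enough by symmetry to consider $\xi>0$. Put $\ell=\mu^{j-1/2}$, so that $|\Phi'|\sim\ell^2|\xi-\xi_x|$ and $e_\mu\sim\ell^{-1}$. Write $f=f(\xi_x)+f_1$, where $|f_1|\lesssim|\xi-\xi_x|^{1/2}$. By stationary phase, the constant gives the main term with an error $O(\ell^{-1}\mu^{-n})$. The contribution of $f_1$ from $|\xi-\xi_x|\le1/\ell$ is $O(\ell^{-3/2})$. On the complement we integrate by parts, and obtain the bound
$$\ell^{-3/2}+\ell^{-2}\int_{|\xi-\xi_x|\ge1/\ell}\Big(\frac{|f'|}{|\xi-\xi_x|}+|\xi-\xi_x|^{-3/2}\Big)d\xi\lesssim\ell^{-3/2}\lesssim\mu^{-1/4}e_\mu .$$

This proves (\ref{sp}), which implies $|\Delta_\mu v|\lesssim e_\mu$. Since $\chi\hat v$ is bounded in $H^1$, we also have $\|\langle x\rangle\Delta_1v\|_2\lesssim1$. Hence $\|\partial^{-1}v\|_\infty\lesssim\|\Delta_1v\|_1+\sum_{\mu\ge2}\mu^{-1}\|e_\mu\|_\infty\lesssim1$. \qed

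\head{2. A weighted smoothing estimate.} From now on, $I$ is a subinterval of $[1,2]$. Let $\mathcal DG(t)=\int_{t_0}^tU(t-t')G(t')dt'$, with $t_0\in I$. We use the Kato type estimates (see \cite{KPV4} and \cite[Proposition 1]{Pil})
\begin{equation}\label{kato}
\|\partial^jU(t)v\|_{L^\infty_xL^2_t}\lesssim\|v\|_2,\qquad\|\partial^j\mathcal DG\|_{L^\infty_tL^2_x}+\|\partial^{2j}\mathcal DG\|_{L^\infty_xL^2_t}\lesssim\|G\|_{L^1_xL^2_t}.
\end{equation}
We also use the Strichartz estimate $\||D|^{(n-2)/4}U(t)v\|_{L^4_tL^\infty_x}\lesssim\|v\|_2$ of \cite{KPV1}. With Bernstein's inequality, it implies $\|U(t)v\|_{L^4_IL^\infty_x}\lesssim\|v\|_2$.

\begin{prop}\label{psm}
Let $(\partial_t+\partial^n)Z=G_1+G_2$ on $I$, and let $N=\|G_1\|_{L^1_IL^2}+\|G_2\|_{L^2_I\cH'}$. Then, for all $t_0,t\in I$,
$$\|Z(t)\|_2\le\|Z(t_0)\|_2+CN,\qquad\|Z\|_{L^2_I\cH}+\|Z\|_{L^4_IL^\infty}\lesssim\|Z(t_0)\|_2+N .$$
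\end{prop}

\pf We have $\theta_\mu\sim1$ where $\rho\ge\mu$, and
$$\int_{\rho<\mu}\theta_\mu^2\,dx\lesssim\mu^{2j-1}\int_{|x|<\mu^{2j}}\langle x\rangle^{-1+\frac1{2j}}dx\lesssim\mu^{2j}.$$
H\"older's inequality therefore gives
\begin{gather*}
\|\theta_\mu v\|_{L^2_{t,x}}\lesssim\|v\|_{L^\infty_tL^2_x}+\mu^j\|1_{\rho<\mu}v\|_{L^\infty_xL^2_t},\\
\|1_{\rho\ge\mu}G\|_{L^1_tL^2_x}+\mu^{-j}\|1_{\rho<\mu}G\|_{L^1_xL^2_t}\lesssim\|\theta_\mu^{-1}G\|_{L^2_{t,x}} .
\end{gather*}
We combine these with (\ref{kato}) at each frequency $\mu\ge2$, the case $\mu=1$ being trivial, and sum the squares. It follows that $U(t):L^2\to L^2_I\cH$ and $\mathcal D:L^2_I\cH'\to L^\infty_IL^2\cap L^2_I\cH$ are bounded. The term $G_1$ is handled by Minkowski's inequality.

The operator $G\mapsto\int_IU(t-t')G(t')dt'$ factors through $L^2$, and so maps $L^2_I\cH'$ into $L^4_IL^\infty$. Since $2<4$, the Christ--Kiselev lemma \cite{CK} gives the same bound for $\mathcal D$. \qed

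\head{3. Bilinear estimates.}

\begin{lemm}\label{ldiff}
Let $\mathcal B=\sum_{k=0}^{2j-1}b_k(x)\partial^k$ have transpose $\sum_{k=0}^{2j-1}b_k'(x)\partial^k$.

(i) If $|b_k|+|b_k'|\le\rho^{-k}$ for all $k$, then $|\int(\mathcal Bv_1)v_2|\lesssim\|v_1\|_\cH\|v_2\|_\cH$.

(ii) If $b_0=b_0'=0$ and $|b_k|+|b_k'|\le\rho^{n/2-k}$, then $|\int(\mathcal Bv_1)v_2|\lesssim\|v_1\|_\cH\|v_2\|_{\cH^+}$.
\end{lemm}

\pf Let $\sigma=0$ in case (i) and $\sigma=n/2$ in case (ii). We expand $v_1=\sum\Delta_\mu v_1$ and $v_2=\sum\Delta_\nu v_2$. When $\mu\le\nu$ we leave $\mathcal B$ on the first factor, and when $\mu>\nu$ we transpose it. In both cases, a term of order $k\ge1$ is bounded by
$$C\min\Big(\frac\mu\nu,\frac\nu\mu\Big)^{k/2}\,\|(\mu/\rho)^{k/2}\Delta_\mu v_1\|_2\,\|\rho^\sigma(\nu/\rho)^{k/2}\Delta_\nu v_2\|_2 .$$
Since $\frac12\le\frac k2\le s$, Schur's test applies. The terms of order $0$ are $\int b_0\sum_{\mu\le\nu}\Delta_\mu v_1\Delta_\nu v_2$ and $\int b_0'\sum_{\mu>\nu}\Delta_\mu v_1\Delta_\nu v_2$. They are $O(\|v_1\|_2\|v_2\|_2)$ by the Coifman--Meyer theorem. \qed

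\begin{lemm}\label{lT}
Let $T$ have order $-1$ and let $\|u\|_E\le1$. Then
$$\|T(u,v)\|_2+\|T(u,v)\|_\infty\lesssim\|v\|_2,\qquad\|T(u,v)\|_{\cH^+}\lesssim\|v\|_\cH .$$
The same bounds hold for the transpose of $v\mapsto T(u,v)$.
\end{lemm}

\pf The transpose has symbol $m(\xi_1,-\xi_1-\xi_2)$, which also has order $-1$. By (\ref{ker}), the norms of $T_\Lambda(u,v)$ in $L^2$ and $L^\infty$ are $O(\Lambda^{-1/2}\|v\|_2)$, which gives the first bound.

Let $\beta=\Lambda/\rho$. By (\ref{env}) with $k=-1$,
$$\rho^{n/2}\Lambda^{-1}e_\Lambda=\min\{\beta^s,\beta^{-2j-1/2}\},\qquad\rho^{n/2}\Lambda^{-1}\sum_{\lambda\lesssim\Lambda}e_\lambda\lesssim1 .$$
For $\frac12\le\alpha\le s$, we deduce from (\ref{ker}) that
$$\rho^{n/2}\beta^\alpha|T_\Lambda(u,v)|\lesssim\min(\beta,\beta^{-1})\,\mathcal Mv+\theta_\Lambda\,K_\Lambda*|\Delta_{\sim\Lambda}v|,$$
where $\mathcal M$ is the Hardy--Littlewood maximal operator. The right-hand side has norm $O(\|v\|_\cH)$ in $\ell^2_\Lambda L^2_x$. Finally,
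$$\|\rho^{n/2}(\mu/\rho)^\alpha\Delta_\mu T(u,v)\|_2\lesssim\sum_{\Lambda\gtrsim\mu}(\mu/\Lambda)^\alpha\|\rho^{n/2}\beta^\alpha T_\Lambda(u,v)\|_2,$$
and Schur's test concludes the proof. \qed

\head{4. The linearized equation.} Let $F'(u)$ be the differential operator obtained by linearizing $F$ at $u$. Given two solutions $u_1,u_2$ of (\ref{eq}), consider
\begin{equation}\label{lin}
\partial_tz+\partial^nz=\Big(\int_0^1F'\big(\vartheta u_1+(1-\vartheta)u_2\big)d\vartheta\Big)\partial z+G .
\end{equation}
For $G=0$, this is the equation satisfied by $\partial^{-1}(u_1-u_2)$. For $u_1=u_2$, it is the linearization of the equation for $w$.

\begin{prop}\label{plin}
There is $\eta_0>0$ with the following property. Let $u_1,u_2\in C(I;\cS)$ solve (\ref{eq}), with $\|u_i(t)\|_E\le\eta\le\eta_0$ on $I$. Let $z\in C^1(I;\cS)$ solve (\ref{lin}). Then, for all $t_0,t\in I$,
\begin{gather}
\|z(t)\|_2\le(1+C\eta)\|z(t_0)\|_2+C\|G\|_{L^1_IL^2},\label{L2}\\
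\|z\|_{L^4_IL^\infty}\lesssim\|z(t_0)\|_2+\|G\|_{L^1_IL^2}.\label{L4}
\end{gather}
\end{prop}

\pf Let $u=\frac12(u_1+u_2)$, $w=\partial^{-1}u$ and $\bar F=\frac12(F(u_1)+F(u_2))$. Then $\partial_tw=-\partial^{2j}u+\bar F$, and $\|\bar F\|_\infty\lesssim\eta^2$ by (\ref{mon}). The part of the right-hand side of (\ref{lin}) which is linear in $(u_1,u_2)$ is $2F_2(u,\partial z)$.

\emph{Step 1: gauge transformation.} Let $c=-2g(0,1)/n$ and $\zeta=e^{cw}z$. Since $e^{cw}\partial e^{-cw}=\partial-cu$, we get
\begin{equation}\label{zeta}
(\partial_t+\partial^n)\zeta=Q(u,\zeta)+\mathcal A\zeta+e^{cw}G,
\end{equation}
where $Q$ collects the terms linear in $(u_1,u_2)$ and $\mathcal A$ the terms of higher degree.

We have $\mathcal A=\sum a_k\partial^k$, where $a_k$ is a nonlinear differential polynomial of weight $n-k$ in $(u_1,u_2)$. In particular $k\le2j-1$, and $a_k$ involves derivatives of order at most $2j-1$. The transpose of $\mathcal A$ has the same form. By (\ref{mon}), the coefficients of both are $O(\eta^2\rho^{-k})$, so Lemma \ref{ldiff}(i) applies to $\mathcal A$.

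By (\ref{gh}), the symbol of $Q$ is
$$2p_2q_2+c\,\frac{(p_1+p_2)^n-p_2^n}{p_1}-c\,p_1^{2j}=p_2(p_1+p_2)(2g+ch).$$
The choice of $c$ gives $2g+ch=p_1g_1$, where $g_1$ is a homogeneous polynomial of degree $2j-3$ (with $g_1=0$ if $j=1$). Thus the symbol of $Q$ has degree $2j$ and is divisible by $p_1p_2(p_1+p_2)$. This property is preserved by the transposition $p_2\mapsto-p_1-p_2$. Hence $Q(u,\cdot)$ and its transpose are linear combinations of the operators $(\partial^{2j-k}u)\partial^k$ with $1\le k\le2j-1$. By (\ref{pt}), their coefficients are $O(\eta\rho^{n/2-k})$, so Lemma \ref{ldiff}(ii) applies to $Q(u,\cdot)$.

\emph{Step 2: normal form.} Let $\chi_0=\chi(\xi_1)\chi(\xi_2)$, and let $T$ have symbol $(1-\chi_0)\,(g_1/h)(i\xi_1,i\xi_2)$. Since $h$ is elliptic, $T$ has order $-1$. Let $Q_0$ be the operator whose symbol is $\chi_0$ times that of $Q$. By (\ref{gh}) and (\ref{zeta}), the function $Z=\zeta-T(u,\zeta)$ solves $(\partial_t+\partial^n)Z=G_1+G_2$, where
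\begin{align*}
G_1&=Q_0(u,\zeta)-T(\partial\bar F,\zeta)+e^{cw}G-T(u,e^{cw}G),\\
G_2&=\mathcal A\zeta-T\big(u,Q(u,\zeta)+\mathcal A\zeta\big).
\end{align*}
The operators $Q_0$ and $T(\partial\,\cdot,\cdot)$ have order $0$. Hence $\|G_1\|_2\lesssim\eta\|\zeta\|_2+\|G\|_2$.

Given $v\in\cH$, let $v^*$ be its image under the transpose of $T(u,\cdot)$. Lemma \ref{lT} gives $\|v^*\|_{\cH^+}\lesssim\eta\|v\|_\cH$. Then, by Lemma \ref{ldiff},
$$\Big|\int G_2v\Big|=\Big|\int(\mathcal A\zeta)(v-v^*)-\int Q(u,\zeta)v^*\Big|\lesssim\eta^2\|\zeta\|_\cH\|v\|_\cH .$$
So $\|G_2\|_{\cH'}\lesssim\eta^2\|\zeta\|_\cH$.

\emph{Step 3: conclusion.} By Lemma \ref{lT} and $\|w\|_\infty\le\eta$, we have $\|\zeta\|_\cH\sim\|Z\|_\cH$ and $\|Z\|_2=(1+O(\eta))\|z\|_2$. Proposition \ref{psm} applies with
$$N\lesssim\eta\|Z\|_{L^2_I\cH}+\|G\|_{L^1_IL^2}.$$
The norm $\|Z\|_{L^2_I\cH}$ is finite, so for small $\eta_0$ it can be absorbed. We obtain $N\lesssim\eta\|z(t_0)\|_2+\|G\|_{L^1_IL^2}$, and (\ref{L2}) follows. So does (\ref{L4}), since $\|z\|_\infty\lesssim\|Z\|_\infty+\eta\|\zeta\|_2$. \qed

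Suppose now that $\|u_i^\tau(1)\|_E\le\eta$ for all $\tau\in[1,T]$, with $\eta$ small. Then $\|u_i^\tau(t)\|_E\lesssim\eta$ whenever $t\in[1,2]$ and $\tau t\le T$. After rescaling, (\ref{L2}) thus applies on each interval $[2^k,2^{k+1}]\cap[1,T]$. For $G=0$, we obtain
\begin{equation}\label{two}
\tfrac12\,t^{-C\eta}\|z(1)\|_2\le\|z(t)\|_2\le2\,t^{C\eta}\|z(1)\|_2,\qquad1\le t\le T.
\end{equation}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\noindent\textbf{1. Continuation of solutions.}

\begin{lemm}\label{lloc}
For $\phi\in\cS$, the IVP (\ref{gen}) has a unique maximal solution $u\in C((T_*,T^*);\cS)$. If $T^*<\infty$, then $\|u(t)\|_{H^m}$ is unbounded on $[1,T^*)$ for some $m$.
\end{lemm}

\pf By \cite{KPV4}, there are $m_0,k_0$ such that (\ref{gen}) is uniquely solvable for data in $H^{m_0}\cap L^2(|x|^{k_0}dx)$, on a time interval which depends only on the norm in this space. Additional $H^m$ regularity of the data persists on that interval. It therefore suffices to show that, on a bounded time interval, a solution with Schwartz data which is bounded in every $H^m$ is bounded in every $L^2(\langle x\rangle^{2k}dx)$.

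Let $\varrho=\langle x\rangle/\langle x/R\rangle$, with $R\ge1$. For $0<\alpha<1$, the three lines theorem gives
$$\|\varrho^{\alpha k}u\|_{H^{(1-\alpha)m}}\lesssim\|\varrho^ku\|_2^\alpha\|u\|_{H^m}^{1-\alpha},$$
uniformly in $R$ (see \cite{NP}). Taking $\alpha=1/2$, we get $\|\varrho^kP(u)\|_2\lesssim\|\varrho^ku\|_2$. Integrating by parts and taking $\alpha=1-1/(2k)$, we get
$$\Big|\int\varrho^{2k}u\,\partial^nu\Big|\lesssim\sum_{l\le j}\|\varrho^{k-1/2}\partial^lu\|_2^2\lesssim1+\|\varrho^ku\|_2^2 .$$
We conclude by Gronwall's lemma and let $R\to\infty$. \qed

\begin{lemm}\label{lcont}
Let $u$ be the maximal solution of (\ref{eq}), and suppose that $\|u^t(1)\|_E\le\eta$ for all $t\in[1,T^*)$. If $\eta$ is small enough, then $T^*=\infty$ and
\begin{equation}\label{H2j}
\|u(t)\|_{H^{2j}}\lesssim t^{C\eta}\|\phi\|_{H^{2j}}.
\end{equation}
\end{lemm}

\pf We use the following form of the Gagliardo--Nirenberg inequality. If $l\le m$, $k_i\le m$ and $\sum k_i\le m+l$, then
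\begin{equation}\label{GN}
\|\partial^{k_1}u\cdots\partial^{k_d}u\|_2\lesssim\|u\|_{W^{l,\infty}}^{d-1}\|u\|_{H^m}.
\end{equation}
The case $l=0$ is classical, and the general case follows by applying it to $\partial^lu$. In particular, $\|F(u)\|_2\lesssim\eta\|u\|_{H^{2j}}$.

The functions $u=\partial w$ and $\partial_tw=-\partial^{2j}u+F(u)$ solve (\ref{lin}) with $u_1=u_2=u$ and $G=0$. Hence (\ref{two}) gives (\ref{H2j}).

Suppose that $T^*<\infty$. Then $u$ is bounded in $H^{2j}\subset W^{2j-1,\infty}$, and (\ref{L4}) applied to $\partial_tw$ shows that $u\in L^4([1,T^*);W^{2j,\infty})$.

Let $k\ge2$, $m=nk-1$ and $z_k=\partial_t^kw$. By the equation, $z_k-(-1)^k\partial^mu$ is a nonlinear differential polynomial of weight $m+1$ in $u$. By (\ref{GN}) its $L^2$ norm is $O(\|u\|_{H^{m-1}})$, so that $\|u\|_{H^m}\lesssim1+\|z_k\|_2$.

The function $z_k$ solves (\ref{lin}), where $G$ is a sum of products of at least two factors $\partial^lu$ or $\partial^{l+1}z_i$, with $l\le2j-1$ and $1\le i<k$. Thus $G$ is a nonlinear differential polynomial of weight $n(k+1)$ in $u$, with derivatives of order less than $m$. Its quadratic monomials carry $m+2j$ derivatives in total, and the others at most $m+2j-1$. By (\ref{GN}),
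$$\|G\|_2\lesssim(1+\|u\|_{W^{2j,\infty}})(1+\|z_k\|_2).$$
By (\ref{L2}) and Gronwall's lemma, $u$ is bounded in $H^m$ on $[1,T^*)$. Since $k$ is arbitrary, this contradicts Lemma \ref{lloc}. \qed

\head{2. A normal form for the solution.} Let $u$ be a Schwartz solution of (\ref{eq}). Put
$$\Delta_\hi=1-\chi(t^{1/n}D),\qquad w_\hi=\Delta_\hi w,\qquad u_\hi=\Delta_\hi u,\qquad u_\lo=u-u_\hi .$$
Let $B$ be the bilinear multiplier with symbol $b=g/h$, which is real, even and homogeneous of degree $0$. We define
$$\tilde w=w-B(w_\hi,w_\hi),\qquad\tilde u=\partial\tilde w,\qquad\tilde F=(\partial_t+\partial^n)\tilde w .$$
These definitions commute with the scaling $u\mapsto u^\tau$. It is thus enough to prove estimates at $t=1$. There the first argument of $B$ has its spectrum in $|\xi|\ge1$, so $B$ can be regarded as an operator of order $0$. The function $B(w_\hi,w_\hi)$ belongs to $\cS$, and hence $\int\tilde u=\int u$.

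By (\ref{gh}), we have at $t=1$
\begin{equation}\label{Ft}
\tilde F=F_2(u_\lo,u+u_\hi)+F^\sharp,\qquad F^\sharp=F_{\ge3}(u)-2B(w_\hi,H),
\end{equation}
where $H=(\partial_t+\partial^n)w_\hi=\Delta_\hi F(u)+\frac in\chi'(D)u$. We also introduce the scaling derivative
$$z=(x\partial+nt\partial_t)w=L_tu+ntF(u).$$
It solves (\ref{lin}) with $u_1=u_2=u$ and $G=0$.

\begin{lemm}\label{lnf}
If $\|u(1)\|_E\le\eta\le1$, then at $t=1$
\begin{gather}
|\Delta_\mu(u-\tilde u)|\lesssim\eta^2\rho^{-1}e_\mu,\qquad\|u-\tilde u\|_E+\|u-\tilde u\|_2\lesssim\eta^2,\label{nf1}\\
|H-F(u)|\lesssim\eta\rho^{-1},\qquad\|H\|_\infty\lesssim\eta,\qquad\|F^\sharp\|_2\lesssim\eta^2,\label{nf2}\\
\|L_1\tilde u\|_2\lesssim\|z\|_2+\eta^2.\label{nf3}
\end{gather}
\end{lemm}

\pf By (\ref{ker}) and (\ref{pt}), $|B_\Lambda(w_\hi,w_\hi)|\lesssim\eta^2\rho^{-n/2}\Lambda^{-1}e_\Lambda$. Hence $|B(w_\hi,w_\hi)|\lesssim\eta^2\rho^{-n}$ and
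$$|\Delta_\mu(u-\tilde u)|\lesssim\eta^2\mu\,\rho^{-n/2}\sum_{\Lambda\gtrsim\mu}\Lambda^{-1}e_\Lambda .$$
The right-hand side is $O(\eta^2\rho^{-n/2}e_\mu)$ if $\mu\ge\rho$, and $O(\eta^2\mu\rho^{-n})$ if $\mu\le\rho$. Both are $O(\eta^2\rho^{-1}e_\mu)$. Summing in $\mu$ gives $|u-\tilde u|\lesssim\eta^2\rho^{-n/2}$, and (\ref{nf1}) follows.

By (\ref{mon}), $|F(u)|\lesssim\eta^2$ and $|F_{\ge3}(u)|\lesssim\eta^3\rho^{-n/2}$. By (\ref{gh}), $F_2(u)$ is the derivative of a quadratic polynomial of weight $2j$, and that polynomial is $O(\eta^2\rho^{-1})$. Therefore $|\Delta_1F(u)|\lesssim\eta^2\rho^{-1}$. Since $|\chi'(D)u|\lesssim\eta\rho^{-2j}$, we obtain the bounds on $H$. The Coifman--Meyer theorem then gives $\|B(w_\hi,H)\|_2\lesssim\|w_\hi\|_2\|H\|_\infty\lesssim\eta^2$. This proves (\ref{nf2}).

Every derivative of $u_\lo$ is $O(\eta\rho^{-2j})$. So $|F_2(u_\lo,u+u_\hi)|\lesssim\eta^2\rho^{-2j+s}=\eta^2\rho^{-n/2}$, and thus $\|\tilde F\|_2\lesssim\eta^2$. Differentiating the scaling at $\tau=1$, we find
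$$L_1\tilde u+n\tilde F=(x\partial+nt\partial_t)\tilde w=z-2B(w_\hi,\Delta_\hi z).$$
The last term is $O(\eta\|z\|_2)$ in $L^2$, which proves (\ref{nf3}). \qed

\head{3. The asymptotic equation.} Let $f(t,\xi)=e^{-it\omega(\xi)}\widehat{\tilde u}(t,\xi)$. Fix $\varphi\in C_0^\infty(-1,1)$ with $\int\varphi=1$. For $\xi>0$, define
$$\gamma(t,\xi)=\int f(t,\xi+\sigma/\ell)\,\varphi(\sigma)\,d\sigma,\qquad\ell=(t\xi^{2j-1})^{1/2}.$$
Replacing $u$ by $u^\tau$ changes $f(t,\xi)$ into $f(\tau t,\tau^{-1/n}\xi)$, and has the same effect on $\gamma$.

\begin{prop}\label{pode}
There is a constant $\xi_*\ge1$ such that, if $\|u(1)\|_E+\|\tilde u(1)\|_X\le\eta\le1$, then at $t=1$ and for $\xi\ge\xi_*$
$$|\gamma-f|+\big|\partial_t\gamma-i\kappa|\gamma|^2\gamma\big|\lesssim\big(\|L_1\tilde u\|_2+\eta^2\big)\,\xi^{-1/5}.$$
\end{prop}

\pf \emph{Step 1: reduction to a wave packet.} At $t=1$ we have $\ell=\xi^s$, so $\ell^{-1/2}\le\xi^{-1/4}$. By the Cauchy--Schwarz inequality, both $\gamma-f$ and the part of $\partial_t\gamma$ in which the derivative falls on $\ell$ are $O(\ell^{-1/2}\|L_1\tilde u\|_2)$. The other part of $\partial_t\gamma$ equals $\int(\partial\tilde F)\Psi\,dx$, where
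$$\Psi(x)=\int e^{-ix(\xi+\sigma/\ell)-i\omega(\xi+\sigma/\ell)}\varphi(\sigma)\,d\sigma .$$
Similarly, $\gamma=\int\tilde u\Psi\,dx$. Let $x_\xi=-\omega'(\xi)$. All the $\sigma$-derivatives of $\omega(\xi+\sigma/\ell)-\omega'(\xi)\sigma/\ell$ are bounded. Hence, for every $M$,
\begin{equation}\label{Psi}
|\Psi|+\xi^{-1}|\partial\Psi|\lesssim\langle(x-x_\xi)/\ell\rangle^{-M}.
\end{equation}
Let $\mathcal R=\{x:(-1)^jx\ge n,\ |\xi_x-\xi|\le\xi/10\}$. On $\mathcal R$ we have $\rho\sim\xi$ and $|\xi_x-\xi|\lesssim|x-x_\xi|/\ell^2$. Outside $\mathcal R$ we have $|x-x_\xi|/\ell\gtrsim\xi^{n/2}$. There the $L^1$ norms of $\Psi$ and $\partial\Psi$ are $O(\xi^{-M})$ for every $M$, so this region is negligible in all the integrals below.

Consider the first term in (\ref{Ft}). It is $O(\eta\rho^sK_1*|u_\lo|)$. By Lemma \ref{lsp} and (\ref{nf1}),
$$K_1*|u_\lo|\lesssim\langle x\rangle^{-1}r_0+\eta^2\rho^{-n},\qquad\text{with }\|r_0\|_2\lesssim\eta .$$
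Its contribution to $\int\tilde F\,\partial\Psi$ is therefore bounded by
$$C\xi\,\eta\,\xi^s\big(\eta\,\xi^{-2j}\ell^{1/2}+\eta^2\xi^{-n}\ell\big)\lesssim\eta^2(\ell^{-1/2}+\xi^{-1}).$$

It remains to treat $F^\sharp$. Let $\Pi$ be a smooth frequency cutoff at scale $\xi$, supported in $[\xi/2,3\xi/2]$ and equal to $1$ on $[3\xi/4,5\xi/4]$. We claim that, for $x_0\in\mathcal R$,
\begin{equation}\label{claim}
\Pi\partial F^\sharp(x_0)=i\kappa|f(\xi_{x_0})|^2\,\Pi\tilde u(x_0)+O(\eta^2\ell^{-1}\xi^{-1/5}).
\end{equation}
Assume this. On $\mathcal R$ we have $|\Pi\tilde u|\lesssim\eta/\ell$ and $|f(\xi_x)-\gamma|\lesssim\eta\,\ell^{-1/2}\langle(x-x_\xi)/\ell\rangle^{1/2}$. Inserting $\Pi$ does not change an integral against $\Psi$. So (\ref{Psi}) and (\ref{claim}) give
$$\int(\partial F^\sharp)\Psi=i\kappa|\gamma|^2\int\tilde u\,\Psi+O(\eta^2\xi^{-1/5}),$$
which proves the proposition.

\emph{Step 2: approximation by a plane wave.} Let $A$ be the function (\ref{A}) associated with $\tilde u$. We apply (\ref{sp}) to each dyadic piece of $\tilde u$, use (\ref{nf1}), and sum by means of (\ref{env}). This gives, for all $x$,
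\begin{equation}\label{exp}
\partial^ku=2\,\mathrm{Re}\,\big((i\xi_x)^kA(x)\big)+O\big(\eta\rho^{k+\frac34-\frac n2}\big),\qquad0\le k\le2j-1.
\end{equation}
The same formula holds for $k=-1$, with $w_\hi$ on the left.

Put $r=\xi_{x_0}$, $a=A(x_0)$ and $J=[x_0-1,x_0+1]$. On $J$ we have $\xi_x=r+O(\xi^{1-2j})$ and $f(\xi_x)=f(r)+O(\eta\xi^{-1/2})$. Moreover, the phase in (\ref{A}) has derivative $\xi_x$. Hence
$$A(x)=ae^{ir(x-x_0)}+O(\eta\ell^{-1}\xi^{-1/2})\quad\text{on }J.$$
Let $u^0=2\,\mathrm{Re}\,(ae^{ir(x-x_0)})$, and let $w^0$ be its periodic primitive with mean zero. By (\ref{exp}), (\ref{mon}) and (\ref{nf2}), we have on $J$
\begin{equation}\label{pw}
\begin{gathered}
|w_\hi-w^0|\lesssim\eta\,\xi^{-\frac n2-\frac14},\qquad|H-F_2(u^0)|\lesssim\eta\,\xi^{-\frac14},\\
|F_{\ge3}(u)-F_3(u^0)|\lesssim\eta^3\xi^{-\frac n2-\frac14}.
\end{gathered}
\end{equation}

The operator $\Pi B_\Lambda$ vanishes unless $\Lambda\gtrsim\xi$. For such $\Lambda$, its kernel has bounded $L^1$ norm, and the points outside $J$ contribute $O(\eta^2\xi^{-M})$ to the values at $x_0$. By (\ref{pw}), each $\Lambda$ therefore contributes $O(\eta^2\xi^{-n/2-1/4})$ to
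$$\Pi B(w_\hi,H)(x_0)-\Pi B(w^0,F_2(u^0))(x_0).$$
We use this bound for the $O(\log\xi)$ values $\Lambda\le\xi^2$. For $\Lambda>\xi^2$, both inputs must have frequency $\sim\Lambda$. The plane waves then contribute nothing, and the other term is $O(\eta^2\Lambda^{-n/2})$. Since $\xi^{1-n/2}=\ell^{-1}$, we conclude that
\begin{equation}\label{pw2}
\Pi\partial F^\sharp(x_0)=\Pi\partial\big(F_3(u^0)-2B(w^0,F_2(u^0))\big)(x_0)+O(\eta^2\ell^{-1}\xi^{-1/5}).
\end{equation}

\emph{Step 3: the resonant term.} Since $q_2(p,-p)=0$,
$$F_2(u^0)=2\,\mathrm{Re}\,\big((ir)^{2j-1}q_2(1,1)\,a^2e^{2ir(x-x_0)}\big).$$
Thus the trigonometric polynomial in (\ref{pw2}) has frequencies $\pm r$ and $\pm3r$, and $\Pi$ retains only the frequency $r$. The main term in (\ref{pw2}) equals
$$(ir)^{2j-1}\big(3q_3(1,1,-1)+2b(-1,2)\,q_2(1,1)\big)|a|^2a .$$
We have $b(-1,2)=q_2(2,-1)/(4^j-1)$ and $|a|^2=|f(r)|^2/(4\pi jn\,r^{2j-1})$. So this expression is $i\kappa|f(r)|^2a$, with $\kappa$ as in (\ref{kappa}). Finally, $\Pi\tilde u(x_0)=a+O(\eta\ell^{-1}\xi^{-1/4})$ by (\ref{sp}). This proves (\ref{claim}). \qed

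\head{4. Proof of Theorem \ref{t1}.} The function
$$\eta(T)=\sup_{1\le t\le T}\big(\|u^t(1)\|_E+\|\tilde u^t(1)\|_X\big)$$
is continuous on $[1,T^*)$. We have $\|\phi\|_X+\|z(1)\|_2\lesssim\epsilon$, so that $\|\phi\|_E\lesssim\epsilon$ by Lemma \ref{lsp}. Lemma \ref{lnf} then shows that $\|f(1,\cdot)\|_{H^1}\lesssim\epsilon$. Thus $\eta(1)\lesssim\epsilon$. We shall prove that, when $\eta=\eta(T)$ is below a fixed small constant,
\begin{equation}\label{boot}
\eta\lesssim\delta:=\epsilon+\eta^2 .
\end{equation}

Let $1\le t\le T$. The scaling derivative of $w^t$ is $z^t(t',x)=z(tt',t^{1/n}x)$. By (\ref{two}),
\begin{equation}\label{zdec}
\|z^t(1)\|_2=t^{-\frac1{2n}}\|z(t)\|_2\lesssim\epsilon\,t^{-\frac1{3n}}.
\end{equation}
Then (\ref{nf3}) gives $\|L_1\tilde u^t(1)\|_2\lesssim\delta$. Since $f(t,0)=\int\phi$, it follows that
$$|f(t,\xi)|\lesssim\epsilon+\delta\,(t^{1/n}|\xi|)^{1/2}\lesssim\delta\qquad\text{if }t^{1/n}|\xi|\le\xi_* .$$
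If $t^{1/n}\xi\ge\xi_*$, then Proposition \ref{pode}, applied to $u^t$, gives
\begin{equation}\label{ode}
|\gamma-f|+\big|t\partial_t\gamma-i\kappa|\gamma|^2\gamma\big|\lesssim\delta\,(t^{1/n}\xi)^{-1/5}.
\end{equation}
At the time $t_\xi=\max\{1,(\xi_*/\xi)^n\}$, if $t_\xi\le T$, we already know that $|\gamma|\lesssim\delta$. Since $\kappa$ is real, integrating (\ref{ode}) from $t_\xi$ shows that $|\gamma|+|f|\lesssim\delta$ on $[t_\xi,T]$. Negative frequencies are obtained by complex conjugation.

We have shown that $\|\tilde u^t(1)\|_X\lesssim\delta$. By Lemma \ref{lsp} and (\ref{nf1}), $\|u^t(1)\|_E\lesssim\delta$ as well. This proves (\ref{boot}).

For small $\epsilon_0$, continuity now gives $\eta(T)\lesssim\epsilon$ for all $T<T^*$. By Lemma \ref{lcont}, $T^*=\infty$. The estimate (\ref{decay}) is (\ref{pt}) for $u^t(1)$. The estimate (\ref{growth}) follows from (\ref{H2j}), (\ref{two}) and the identity $xu=z-nt\partial_tw$. \qed

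\head{5. Proof of Theorem \ref{t2}.} We may now take $\delta\sim\epsilon$ in (\ref{ode}). For each $\xi>0$, it follows that $|\gamma|^2$ tends to a limit $\Gamma(\xi)$, with an error $O(\epsilon^2(t^{1/n}\xi)^{-1/5})$. Hence
$$\big|t\partial_t\big(\gamma\,e^{-i\kappa\Gamma\log(t\xi^n)}\big)\big|\lesssim\epsilon\,(t^{1/n}\xi)^{-1/5}.$$
The function in parentheses thus has a limit $W(\xi)=O(\epsilon)$, with $|W|^2=\Gamma$, and
\begin{equation}\label{fW}
|f(t,\xi)-W_t(\xi)|\lesssim\epsilon\,(t^{1/n}\xi)^{-1/5}\qquad(t\ge1,\ \xi>0).
\end{equation}
Here the range $t^{1/n}\xi\le\xi_*$ is trivial. Assertion (ii) follows from (\ref{fW}) and from (\ref{exp}) with $k=0$, applied to $u^t$.

We turn to (i). By (\ref{nf1}) and scaling, $\|u(t)-\tilde u(t)\|_2\lesssim\epsilon^2t^{-1/(2n)}$. For $K\ge1$, (\ref{fW}) and (\ref{growth}) then give
$$\|f-W_t\|_{L^2(0,2K)}\lesssim\epsilon\,t^{-\frac1{5n}}K^{\frac3{10}},\qquad\|f\|_{L^2(K,\infty)}\lesssim\epsilon\big(t^{-\frac1{2n}}+K^{-2}t^{C\epsilon}\big).$$
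When $t=K^{10n}$, both right-hand sides are $O(\epsilon/K)$. Thus $\|W\|_{L^2(K,2K)}\lesssim\epsilon/K$, and by summation $\|W\|_{L^2(K,\infty)}\lesssim\epsilon/K$. Taking $K=t^{1/(10n)}$ proves (i).

If $W=0$, then $\|u(t)\|_2\lesssim\epsilon t^{-1/(10n)}$ by (i). On the other hand, (\ref{two}) gives $\|u(t)\|_2\ge\frac12t^{-C\epsilon}\|\phi\|_2$. Hence $\phi=0$.

To prove (iii), note that $nt\,\partial_t[w^t(1)]=z^t(1)$. By (\ref{zdec}), we have $\|w^{t'}(1)-w^t(1)\|_2\lesssim\epsilon t^{-1/(3n)}$ for $t'\ge t$. Together with the bound in $E$, this gives
$$\|u^{t'}(1)-u^t(1)\|_\infty\lesssim\epsilon\sum_\lambda\min\big\{\lambda^{\frac32}t^{-\frac1{3n}},\lambda^{-\frac12}\big\}\lesssim\epsilon\,t^{-\frac1{12n}}.$$
So $u^t(1)$ converges uniformly to a function $V$, at the stated rate. By (\ref{env}), its derivatives up to order $2j-1$ converge locally uniformly. Passing to the limit in $z^t(1)=L_1u^t(1)+nF(u^t(1))$, we obtain the differential equation for $V$, and hence its smoothness.

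Finally, let $u_1$ and $u_2$ be two such solutions with the same integral. Then $w_1-w_2$ belongs to $\cS$ and solves (\ref{lin}) with $G=0$. By (\ref{two}) and Hardy's inequality,
\begin{equation}\label{diff}
\|(w_1-w_2)(t)\|_2\lesssim t^{C\epsilon_0}\|x(\phi_1-\phi_2)\|_2 .
\end{equation}
After rescaling, this implies $\|w_1^t(1)-w_2^t(1)\|_2\to0$. So the two limits $V$ coincide. \qed

\noindent\textbf{Proof of Corollary \ref{c1}.} By (\ref{diff}), (\ref{growth}) and interpolation, the solutions form a Cauchy sequence in $C([1,T];H^r)$ for $r<2j$, and two admissible sequences have the same limit. Taking $r>2j-1/2$, we can pass to the limit in $F(u)$. The bounds (\ref{decay}) and (\ref{growth}) are inherited by the limit. \qed

\section{Equations which are not in conservation form}

\noindent\textbf{Proof of Theorem \ref{t3}.} Let $\alpha$ be the left-hand side of (\ref{null}). If $\alpha=0$, the symbol $\sum a_{j_1,j_2}p_1^{j_1}p_2^{j_2}$ is divisible by $p_1+p_2$, and (\ref{quad}) has the form (\ref{eq}). In general, integration by parts gives
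$$\frac d{dt}\int u\,dx=(-1)^j\alpha\,\|\partial^ju\|_2^2 .$$
If $|\hat u(t)|$ has a nonzero limit in $L^2$, then $\liminf_{t\to\infty}\|\partial^ju(t)\|_2>0$. So $|\int u\,dx|$ grows at least linearly when $\alpha\ne0$, which is incompatible with the bound on $\partial^{-1}u$ in (\ref{decay}). \qed

\noindent\textbf{Proof of Theorem \ref{t4}.} In a nonlinear monomial of weight at most $n+1$, a derivative of order $k>j$ occurs only once, and the other factors have order at most $k-2$. The highest order can thus be lowered by writing $m\,\partial^ku=\partial(m\,\partial^{k-1}u)-(\partial m)\partial^{k-1}u$. Repeating this, we get
$$P(u)-\partial^nu=\sum_{l=0}^n\partial^lP_l(u),$$
where $P_l$ has weight $n+1-l$ and involves derivatives of order at most $j$. Let
$$\cE(u)=\sum_{k=0}^j|\partial^ku|^{\frac{n+1}{k+1}},\qquad\text{so that}\qquad|P_l(u)|\lesssim\cE(u)^{1-\frac l{n+1}}.$$
By the Gagliardo--Nirenberg inequality, $\int\cE(v)\sim\int((\partial^jv)^2+v^{2j+2})$. Hence (\ref{coer}) means that $\int P_0(v)\ge c_0\int\cE(v)$ for some $c_0>0$, and this is an open condition. The example in the statement clearly satisfies it.

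We first localize this inequality. Let $\psi(x)=1/\cosh(x/R)$, so that $|\partial^l\psi|\lesssim R^{-l}\psi$. For small $\delta>0$, choose $\vartheta\in C_0^\infty(-1,1)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-1+\delta,1-\delta]$. Let $v_y(x)=\vartheta((x-y)/\delta R)\,u(x)$. We have $v_y=u$ on $J_y=\{|x-y|\le(1-\delta)\delta R\}$. On the rest $J_y'$ of the interval $|x-y|\le\delta R$, Young's inequality gives $\cE(v_y)\le C\cE(u)+C_\delta R^{-n-1}$. Applying (\ref{coer}) to $v_y$, we obtain
$$\int_{J_y}\big(P_0(u)-c_0\cE(u)\big)dx\ge-\int_{J_y'}\big(C\cE(u)+C_\delta R^{-n-1}\big)dx .$$
We integrate this against $\psi(y)\,dy/(2\delta R)$. For fixed $x$, the sets $\{y:x\in J_y\}$ and $\{y:x\in J_y'\}$ have masses $(1+O(\delta))\psi(x)$ and $O(\delta)\psi(x)$ respectively. For a fixed small $\delta$, it follows that
\begin{equation}\label{loc}
\int P_0(u)\psi\,dx\ge\frac{c_0}2\int\cE(u)\psi\,dx-CR^{-n}.
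\end{equation}

Suppose now that $T^*=\infty$. We multiply the equation by $\psi(x)\zeta(t)$, where $\zeta(t)=(1-(t-1)/R^n)_+^2$, and integrate over $t\ge1$. Since $|\zeta'|\le2R^{-n}\zeta^{1/2}$, we obtain
\begin{equation}\label{test}
\Big|\int\phi\psi+\iint P_0(u)\psi\zeta\Big|\lesssim\sum_{l=1}^nR^{-l}\iint\big(\cE(u)\zeta\big)^{1-\frac l{n+1}}\psi .
\end{equation}
By H\"older's inequality, a set of times $S\subset[1,1+R^n]$ contributes to the $l$-th term at most
\begin{equation}\label{hold}
C\Big(\int_S\int\cE(u)\psi\zeta\,dx\,dt\Big)^{1-\frac l{n+1}}\big(|S|/R^n\big)^{\frac l{n+1}}.
\end{equation}
By (\ref{loc}), (\ref{test}) and (\ref{hold}), the integral $\iint\cE(u)\psi\zeta$ is bounded independently of $R$. Hence $\cE(u)\in L^1([1,\infty)\times\R)$.

We use (\ref{hold}) again, with $S=[1,K]$ and with $S=[K,1+R^n]$. Letting $R\to\infty$ and then $K\to\infty$, we see that the right-hand side of (\ref{test}) tends to $0$. By dominated convergence,
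$$0=\int\phi+\iint P_0(u)\ge\int\phi+c_0\iint\cE(u).$$
If $\int\phi\ge0$, this forces $u=0$, which is a contradiction. The statement about $T_*$ follows from the symmetry $u(t,x)\mapsto-u(2-t,-x)$, which preserves every equation (\ref{gen}) with $P$ of weight $n+1$. \qed

\begin{thebibliography}{99}
\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001), 409--425.
\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, Ann. of Math. 137 (1993), 295--368.
\bibitem{GPR} P. Germain, F. Pusateri and F. Rousset, Asymptotic stability of solitons for mKdV, Adv. Math. 299 (2016), 272--330.
\bibitem{HG1} B. Harrop-Griffiths, Large data local well-posedness for a class of KdV-type equations, I and II, arXiv:1110.5402 and arXiv:1306.5791.
\bibitem{HG2} B. Harrop-Griffiths, Long time behavior of solutions to the mKdV, Comm. Partial Differential Equations 41 (2016), 282--317.
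\bibitem{HN} N. Hayashi and P. Naumkin, Large time behavior of solutions for the modified Korteweg-de Vries equation, Internat. Math. Res. Notices (1999), 395--418.
\bibitem{HO} N. Hayashi and T. Ozawa, Remarks on nonlinear Schr\"odinger equations in one space dimension, Differential Integral Equations 7 (1994), 453--461.
\bibitem{HKO} H. Hirayama, S. Kinoshita and M. Okamoto, Well-posedness for KdV-type equations with quadratic nonlinearity, arXiv:1812.10002.
\bibitem{IKT} M. Ifrim, H. Koch and D. Tataru, Dispersive decay of small data solutions for the KdV equation, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).
\bibitem{IT1} M. Ifrim and D. Tataru, Global bounds for the cubic nonlinear Schr\"odinger equation (NLS) in one space dimension, Nonlinearity 28 (2015), 2661--2675.
\bibitem{IT2} M. Ifrim and D. Tataru, Well-posedness and dispersive decay of small data solutions for the Benjamin-Ono equation, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019), 297--335.
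\bibitem{KPV1} C. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, Indiana Univ. Math. J. 40 (1991), 33--69.
\bibitem{KPV3} C. Kenig, G. Ponce and L. Vega, On the hierarchy of the generalized KdV equations, in Singular Limits of Dispersive Waves, Plenum, 1994, 347--356.
\bibitem{KPV4} C. Kenig, G. Ponce and L. Vega, Higher-order nonlinear dispersive equations, Proc. Amer. Math. Soc. 122 (1994), 157--166.
\bibitem{LCG} N. Liu, M. Chen and B. Guo, Long-time asymptotic behavior of the fifth-order modified KdV equation in low regularity spaces, arXiv:1912.05342.
\bibitem{MP} E. Mitidieri and S. Pohozaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, Proc. Steklov Inst. Math. 234 (2001).
\bibitem{MS} C. Muscalu and W. Schlag, Classical and Multilinear Harmonic Analysis, Vol. II, Cambridge University Press, 2013.
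\bibitem{NP} J. Nahas and G. Ponce, On the persistent properties of solutions to semi-linear Schr\"odinger equation, Comm. Partial Differential Equations 34 (2009), 1208--1227.
\bibitem{Ok1} M. Okamoto, Long-time behavior of solutions to the fifth-order modified KdV-type equation, arXiv:1709.02624.
\bibitem{Ok2} M. Okamoto, Asymptotic behavior of solutions to a higher-order KdV-type equation with critical nonlinearity, arXiv:1805.12367.
\bibitem{Pil} D. Pilod, On the Cauchy problem for higher-order nonlinear dispersive equations, J. Differential Equations 245 (2008), 2055--2077.
\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, Comm. Pure Appl. Math. 38 (1985), 685--696.
\bibitem{Wa} Y. Wang, Global dynamics of the generalized fifth-order KdV equation with critical nonlinearity, arXiv:2006.03808.
\end{thebibliography}

\end{document}
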